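\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
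\newcommand{\cW}{\mathcal W}
\newcommand{\Sym}{\op{Sym}}
\newcommand{\Perf}{\op{Perf}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\sHom}{\mathcal Hom}
\newcommand{\Dqc}{\op{D}_{\op{qc}}}
\newcommand{\Db}{\op{D}^{\op{b}}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\newterm}{\textsf}

\title[Hypersurface fibrations in arbitrary characteristic]{Derived Categories and Minimal Models of Degree $d$ Hypersurface Fibrations in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the derived category of a family of degree $d$ hypersurfaces, over an arbitrary base and with arbitrary singularities, by an explicit sheaf of dg-algebras. We prove the conjecture on $A_\infty$-modules assumed by Ballard, Deliu, Favero, Isik and Katzarkov, and obtain homological projective duals of Veronese embeddings over the integers. We then determine when the dg-algebra can be replaced by a sheaf of minimal $A_\infty$-algebras. For $d\geq3$ and $n\geq2$, this is possible for every family of degree $d$ hypersurfaces in $\PP^{n-1}$-bundles in characteristic $p$ if and only if $p>d$ and $2(p-1)\geq d(n-1)$.
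\end{abstract}
\maketitle

\section{Introduction}

This paper determines how far the description of quadric fibrations by Clifford algebras extends to hypersurface fibrations of higher degree.

Let $X\subset\PP^{n-1}$ be a hypersurface of degree $d$ over a field. Orlov \cite{Orl09} showed that $\Db(\op{coh}X)$ and the category of graded matrix factorizations of its equation differ by $|n-d|$ exceptional objects. For a flat quadric fibration $X\subset\PP(\cE)$ over a smooth base $S$, Kuznetsov \cite{Kuz08} showed that $\Db(\op{coh}X)$ consists of $n-2$ copies of $\Db(\op{coh}S)$ and the derived category of a sheaf of even Clifford algebras. His theorem puts no condition on the singularities of $X$, and it has no exceptional characteristics \cite{ABB14}.

Ballard, Deliu, Favero, Isik and Katzarkov \cite{BDFIK14} gave a common generalization. To a section $w$ of $S^d\cE\otimes\cU$, with $\cU$ a line bundle, they attach a sheaf of $A_\infty$-algebras
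\[
 \cA=\Lambda^\bullet\cE^*\otimes\bigoplus_{m\in\Z}\cU^mu^m .
\]
For $d\geq3$ it is minimal, $\mu^2$ is the exterior product, and $\mu^d(v,\dots,v)=w(v)u$. They identify the nontrivial component of $\Db(\op{coh}X)$ with perfect $\cA$-modules, and deduce a description of homological projective duals of Veronese embeddings. Their argument requires $S$ and $X$ to be smooth, and its formulas divide by arbitrary positive integers. For $d\geq3$ the conclusion also depends on a conjecture about sheaves of $A_\infty$-modules \cite[Conjecture 5.1.2]{BDFIK14}. (We refer throughout to the arXiv version.)

We first remove these hypotheses at the level of dg-algebras. Let $S$ be any quasi-compact separated scheme, let $\cU$ be a vector bundle of rank $c$, and let $X\subset\PP(\cE)$ be the zero locus of an arbitrary section $w$, taken in the derived sense if $w$ is not regular. We define a sheaf of dg-algebras $\cB$ on $Y=\PP(\cU)$ by generators and a differential. With $a=n-cd$, Theorem~\ref{thm:orlov} gives semi-orthogonal decompositions
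\begin{align*}
 \Perf X&=\langle\Perf(Y,\cB),\cO_X(1),\dots,\cO_X(a)\rangle&&\text{if }a\geq0,\\
 \Perf(Y,\cB)&=\langle\Perf X,\cB,\cB(1),\dots,\cB(-a-1)\rangle&&\text{if }a\leq0,
\end{align*}
where each listed object stands for a copy of $\Perf S$. The same holds for quasi-coherent complexes and, when $S$ is noetherian, for bounded coherent complexes. Hypersurface fibrations are the case $c=1$, $Y=S$. In Theorem~\ref{thm:conj} we prove the conjecture just mentioned, on any ringed space and without flatness assumptions. Consequently $\cB$ may be replaced by any sheaf $\cA$ with the properties listed above.

It remains to decide whether $\cA$ exists. It always does locally on $S$. By analogy with quadrics one might expect it to exist globally, at least once $d!$ is invertible. This is false, and our main result, Theorem~\ref{thm:threshold}, gives the exact range. For $d\geq3$ and $n\geq2$, \emph{every family in characteristic $p$ admits a sheaf of minimal $A_\infty$-algebras as a model of $\cB$ if and only if}
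\begin{equation}\label{eq:good}
 p>d\qquad\text{and}\qquad 2(p-1)\geq d(n-1).
\end{equation}
The positive statement holds over any base on which the remaining primes are invertible. For each remaining prime we give a counterexample whose base and total space are smooth and projective. For instance, families of cubic fourfolds always have a minimal model in characteristic at least $11$, but not in characteristic $7$.

Both directions come from the bar complex of an exterior algebra. For existence, we show that this complex splits equivariantly in a range of degrees, and that \eqref{eq:good} places the possible obstructions in that range. For non-existence, we restrict to a cyclic group of order $p$. A minimal model would then produce two quasi-isomorphic complexes of representations, only one of which is perfect.

Our application is to homological projective duality. In Theorem~\ref{thm:hpd} we show that, over any base, $(Y,\cB)$ is the dual of the relative Veronese embedding in the sense of \cite{Kuz07,Per19}. For the Veronese embeddings of projective space itself, the dual is a sheaf of minimal $A_\infty$-algebras defined over $\Z$.

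Several ingredients are adapted from earlier work. The proof of Theorem~\ref{thm:orlov} follows Orlov's argument. Other extensions of his theorem are due to Burke and Stevenson \cite{BuS15} for base rings of finite global dimension, to Hirano \cite{Hir16} for factorization categories, and to Brown and Sridhar \cite{BrS23} for dg-algebras. The use of Koszul duality is in the spirit of Baranovsky \cite{Bar05}, as suggested in \cite{BDFIK14}, and $\cB$ is the cobar construction of a curved coalgebra, as in \cite{Pos11,Tu14}. The local $A_\infty$-algebra was computed in \cite{Sei11,Dyc11,Efi12}, and Smith \cite{Smi19} classified such deformations of an exterior algebra over any ring. Theorem~\ref{thm:conj} uses the bar--cobar method of \cite{LH03}; see \cite{RVdB14,COS24} for related results. The bound in Lemma~\ref{lem:split} is the good filtration dimension found by Parker \cite{Par03}. Lemma~\ref{lem:free} reflects Etingof's theorem that exterior algebras in the Verlinde category are almost Koszul \cite{Eti16}, and the use of a cyclic group is modelled on the construction of Steenrod powers. To our knowledge, the global existence problem settled by \eqref{eq:good} has not been considered before.

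\section{Background}

Schemes are quasi-compact and separated, and $\PP(\cE)=\op{Proj}\Sym\cE$. We write $\Gamma^j\cE^*=(S^j\cE)^*$ for the symmetric tensors in $(\cE^*)^{\otimes j}$. Algebras and modules carry a \newterm{weight} grading besides the cohomological one. Structure maps preserve weights, and signs depend only on the cohomological degree. The weight $j$ part of $M$ is $M_j$, and we put $M(i)_j=M_{i+j}$ and $M\tw i=M(-i)$. All $A_\infty$-algebras are strictly unital, and sheaves of them have strict restriction maps.

Let $\cB$ be a sheaf of dg-algebras with quasi-coherent cohomology on a scheme $Y$. We write $\Dqc(Y,\cB)$ for the derived category of graded dg-modules with quasi-coherent cohomology. By adjunction, it is compactly generated by the modules $M\otimes\cB(i)$ with $M\in\Perf Y$. The thick subcategory they generate is $\Perf(Y,\cB)$. For noetherian $Y$, the category $\Db(Y,\cB)$ consists of the modules each of whose weight components lies in $\Db(\op{coh}Y)$.

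We use the language of $S$-linear categories \cite{Per19}. Functors between them are derived, and $\sHom(M,N)\in\Dqc(S)$ denotes the relative Hom complex. To \newterm{generate} means to generate as a thick subcategory closed under the action of $\Perf S$. A category is \newterm{proper} if all its Hom complexes are perfect, and $M$ is \newterm{exceptional} if $\sHom(M,M)=\cO_S$. In a proper category, a finite semi-orthogonal sequence of exceptional objects generates an admissible subcategory. The projections to its two orthogonals are iterated cones of evaluation and coevaluation maps. In a decomposition $\langle\cC_1,\cC_2\rangle$ we have $\sHom(\cC_2,\cC_1)=0$.

\begin{lemma}\label{lem:window}
Let $\cC=\langle\cN_-,\cW,\cN_+\rangle$, and let $F:\cC\to\cC'$ be an $S$-linear functor which kills $\cN_\pm$ and whose image generates $\cC'$. Suppose that objects $M_\alpha\in{}^\perp\cN_-$ generate $\cC$ together with $\cN_\pm$, and that
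\[
 \sHom(M_\alpha,N)\xrightarrow{\ \sim\ }\sHom(FM_\alpha,FN)\qquad\text{for all }N\in\cW .
\]
Then $F|_{\cW}$ is an equivalence.
\end{lemma}

\begin{proof}
The map from $M_\alpha$ to its component $M'_\alpha$ in $\cW$ has cone in $\cN_+$. Hence the displayed isomorphism also holds for $M'_\alpha$. These objects generate $\cW$, so $F|_\cW$ is fully faithful. Its image is thick, because $\cW$ is idempotent complete, and it generates $\cC'$.
\end{proof}

We use freely that $\Sym\cE$ and $\Lambda\cE^*$ are Koszul dual over any base. We also need two facts from representation theory. Let $E$ be the standard representation of $G=\op{GL}_n$ over a localization of $\Z$. Let $\cT$ be the class of direct summands of finite sums of tensor products of exterior powers of $E$.

\begin{theorem}\label{thm:ext}
For $M,M'\in\cT$ and $i>0$, we have $\op{Ext}^i_G(M,M')=0$. Hence the homotopy category of bounded complexes in $\cT$ embeds fully faithfully in the derived category of $G$-modules.
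\end{theorem}

\begin{proof}
Up to a power of the determinant, $M^*\otimes M'$ lies in $\cT$. Tensor products of exterior powers have good filtrations, and so have no higher cohomology. See \cite[II.4.13, II.4.21]{Jan03}, and Appendix B there for integral coefficients.
\end{proof}

Now let $k$ be a field of characteristic $p$, and let $H=\langle\sigma\rangle$ be cyclic of order $p$. For $1\leq n\leq p$ put $J_n=kH/(\sigma-1)^n$, and let $x_i\in J_n$ be the image of $\sigma^i$. Put $\nu=x_1\cdots x_p\in S^pJ_n$. The next lemma is due to Almkvist and Fossum \cite{AF78}.

\begin{lemma}\label{lem:AF}
If the residue of $j$ modulo $p$ is larger than $p-n$, then $S^jJ_n$ is a free $kH$-module. For each $r\geq0$, the module $S^{rp}J_n/k\nu^r$ is free.
\end{lemma}

\begin{proof}
For $n=p$, the group permutes the monomials in the $x_i$ and fixes only the powers of $\nu$. For $n<p$, use descending induction and the exact sequence
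\[
 0\to S^{j-1}J_{n+1}\to S^jJ_{n+1}\to S^jJ_n\to0
\]
given by multiplication by the invariant vector spanning the kernel of $J_{n+1}\to J_n$. In both cases the left term is free by induction, and hence injective. For $j=rp$ the sequence remains exact after dividing the last two terms by $k\nu^r$, since $\nu^r\neq0$ in $S^jJ_n$.
\end{proof}

\section{A local generator and its endomorphisms}\label{sec:gen}

Fix vector bundles $\cE$ and $\cU$ on $S$, of ranks $n,c\geq1$, an integer $d\geq2$, and a section $w\in\Gamma(S,S^d\cE\otimes\cU)$. Put
\[
 \cV=\cE^*,\qquad P=\Sym\cE,\qquad a=n-cd,\qquad \pi:Y=\PP(\cU)\to S .
\]
Let $R=P\otimes\Lambda\cU^*$ be the Koszul dg-algebra of $w$. Here $\cE$ has degree $0$ and weight $1$, while $\cU^*$ has degree $-1$ and weight $d$. The zero locus of $w$ is $q:X=\op{Proj}R\to S$. It is the usual zero scheme when $w$ is a regular section on $\PP(\cE)$.

Let $\Omega$ be the tensor algebra on $\bigoplus_{j\geq1}\Gamma^j\cV$, with $\Gamma^j\cV$ in degree $1$ and weight $j$. Put
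\[
 \cB^+=\Omega\otimes\Sym\cU,
\]
where $\cU$ is central, of degree $2$ and weight $d$. Let $\theta\in\prod_jP_j\otimes\cB^+_j$ be the sum of the canonical elements of $S^j\cE\otimes\Gamma^j\cV$ for $j\geq1$. We define a $\Sym\cU$-linear derivation $\partial$ of $\cB^+$ by
\begin{equation}\label{eq:MC}
 \partial\theta+\theta^2=w .
\end{equation}
On a generator this reads $\partial[\phi]=\langle\phi,w\rangle-\sum[\phi'][\phi'']$, where the sum is the reduced coproduct of $\phi$. Since $w$ is central, $\partial^2=0$.

\begin{definition}
The sheaf of dg-algebras of $w$ is
\[
 \cB=\pi^*\cB^+\otimes_{\pi^*\Sym\cU}\bigoplus_{m\in\Z}\cO_Y(m)u^m,
\]
where $u$ has degree $2$ and weight $d$.
\end{definition}

This construction commutes with base change. It also gives the same result when applied to the family of hypersurfaces over $Y$ defined by $w$ and $\pi^*\cU\to\cO_Y(1)$. Note that
\begin{equation}\label{eq:period}
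 \cB(d)\cong\cO_Y(1)\otimes\cB[-2].
\end{equation}

Our local generator is the $R$-module $\kappa=R/R_{>0}=\cO_S$. We shall also use $Q=R\otimes^{\mathbf L}_P\kappa$. The Koszul resolution and the weight filtration exhibit $Q$ as a finite extension in two ways, with respective pieces
\begin{equation}\label{eq:Q}
 \Lambda^l\cE\otimes R\tw l[l]\quad(0\leq l\leq n),\qquad\quad
 \Lambda^l\cU^*\otimes\kappa\tw{ld}[l]\quad(0\leq l\leq c).
\end{equation}

Let $\eta\in\cU^*\otimes\cU\subset R\otimes\cB^+$ be the canonical element, with the sign of the differential of $R$ chosen so that $\partial\eta=-w$. It is odd and graded central, and $\eta^2=0$. So $\tau=\theta+\eta$ satisfies $\partial\tau+\tau^2=0$. Let
\[
 K=R\otimes_\tau\bigoplus_t(\cB^+_t)^*
\]
be the twisted tensor product, with $(\cB_t^+)^*$ in weight $t$. Thus the complex of $R$-linear maps from $K$ to $N$ is $\prod_tN_t\otimes\cB^+_t$, with differential $\partial+\tau$. The algebra $\cB^+$ acts on $K$, and we obtain a functor
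\[
 F:\Dqc(S,R)\to\Dqc(S,\cB^+),\qquad (FN)_j=\sHom(K\tw{-j},N).
\]

\begin{proposition}\label{prop:K}
The module $K$ is a resolution of $\kappa$, and $F(\kappa\tw i)=\cB^+(i)$. Moreover,
\[
 \big(FN\otimes^{\mathbf L}_{\Sym\cU}\cO_S\big)_j=\sHom(Q\tw{-j},N).
\]
\end{proposition}

\begin{proof}
Filter $K$ by the number of factors $\cU^*$. This filtration is finite in each weight. The associated graded complex is the tensor product of the bar resolution of $\cO_S$ over $P$ with the Koszul complex $\Lambda\cU^*\otimes\Gamma\cU^*$. Both are resolutions of $\cO_S$, which proves the first claim. The second follows from the formula for maps out of $K$.

The module $K$ is cofree over $\Sym\cU$. Its submodule killed by $\cU$ is obtained from the bar resolution over $P$ by extending scalars to $R$, so it is $Q$. The last claim follows by using the Koszul resolution of $\cO_S$ over $\Sym\cU$.
\end{proof}

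Let $\cC\subset\Dqc(S,R)$ be generated by all $R\tw i$ and $\kappa\tw i$. Its objects are perfect over $P$, and their weights are bounded below.

\begin{lemma}\label{lem:homs}
The category $\cC$ is proper. More precisely,
\[
 \sHom(R\tw i,M)=M_i,\qquad \sHom(\kappa\tw i,\kappa\tw j)=\cB^+_{j-i},
\]
and $\sHom(\kappa\tw i,R\tw j)$ is invertible for $j=i+a$ and zero otherwise. For $M\in\cC$ and $b\in\Z$, we have
\begin{align}
 M_i=0\ \text{ for all }i<b&\iff\sHom(M,\kappa\tw i)=0\ \text{ for all }i<b,\label{eq:alpha}\\
 \sHom(M,R\tw j)=0\ \text{ for all }j\geq b&\iff\sHom(\kappa\tw i,M)=0\ \text{ for all }i\geq b-a.\label{eq:beta}
\end{align}
\end{lemma}

\begin{proof}
The first two formulas follow from adjunction and Proposition~\ref{prop:K}. Let $\mathbb D$ be the duality functor into $R$. The Koszul complex is self-dual, so $\mathbb DM$ is the $P$-linear dual of $M$ tensored with $\det\cU^*\tw{cd}[c]$. Hence biduality holds on $\cC$, and
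\[
 \mathbb D(\kappa\tw i)=\kappa\tw{-i-a}\otimes\det\cE^*\otimes\det\cU^*[c-n].
\]
This gives the third formula, and shows that $\mathbb D$ is an anti-equivalence of $\cC$.

Let $i_0$ be the lowest weight in which $M$ is not acyclic. The bar resolution shows that $\sHom(M,\kappa\tw i)$ vanishes for $i<i_0$, and is the dual of the nonzero perfect complex $M_{i_0}$ for $i=i_0$. This proves \eqref{eq:alpha}. Applying \eqref{eq:alpha} to $\mathbb DM$ gives \eqref{eq:beta}.
\end{proof}

\section{Orlov's theorem over an arbitrary base}

We keep the notation of Section~\ref{sec:gen}.

\begin{theorem}\label{thm:orlov}
There are $S$-linear semi-orthogonal decompositions as follows, in which the listed objects are exceptional.
\begin{enumerate}
\item[(i)] If $a\geq0$, then $\Perf X=\langle\Perf(Y,\cB),\cO_X(1),\dots,\cO_X(a)\rangle$.
\item[(ii)] If $a\leq0$, then $\Perf(Y,\cB)=\langle\Perf X,\cB,\cB(1),\dots,\cB(-a-1)\rangle$.
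\end{enumerate}
They extend to the categories $\Dqc$. If $S$ is noetherian, they also hold for $\Db(\op{coh}X)$ and $\Db(Y,\cB)$, with each exceptional object contributing a copy of $\Db(\op{coh}S)$.
\end{theorem}

We realize both categories inside $\cC$. Let $\cR_{\geq0}$ and $\cR_{<0}$ be generated by the $R\tw i$ in the indicated ranges, and define $\cK_{\geq0}$ and $\cK_{<0}$ similarly from the $\kappa\tw i$. Put
\[
 \cW_b=\{M\in\cC\mid M_i=0\text{ for }i<0,\ \ \sHom(M,R\tw j)=0\text{ for }j\geq b\}.
\]

\begin{lemma}\label{lem:two}
We have $\cC=\langle\cR_{\geq0},\cW_0,\cR_{<0}\rangle=\langle\cK_{<0},\cW_a,\cK_{\geq0}\rangle$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:homs}, the $R\tw i$ form an exceptional sequence in decreasing order of $i$, and the $\kappa\tw i$ form one in increasing order. By definition, $\cW_0=\cR_{<0}^\perp\cap{}^\perp\cR_{\geq0}$. By \eqref{eq:alpha} and \eqref{eq:beta}, $\cW_a=\cK_{\geq0}^\perp\cap{}^\perp\cK_{<0}$.

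An object of $\cC$ violates only finitely many of the orthogonality conditions defining either category, as one checks on generators. To decompose it, project first to the right orthogonal of a long finite segment of $\cR_{<0}$, and then to the left orthogonal of a long finite segment of $\cR_{\geq0}$. Semi-orthogonality shows that the result lies in $\cW_0$. The same procedure works for $\cK_{\geq0}$ and $\cK_{<0}$.
\end{proof}

Let $\Psi:\cC\to\Perf X$ be sheafification. It kills the $\kappa\tw i$ and sends $R\tw i$ to $\cO_X(-i)$. Let $\Phi$ be $F$ followed by extension of scalars from $\cB^+$ to $\cB$. Over the locus in $Y$ where a local section of $\cU$ is nonzero, this extension inverts that section. Since $F(R\tw i)$ lives in a single weight, $\Phi$ kills $R\tw i$. It sends $\kappa\tw i$ to $\cB(i)$, so it maps $\cC$ to $\Perf(Y,\cB)$.

\begin{proposition}\label{prop:equiv}
The functors $\Psi:\cW_a\to\Perf X$ and $\Phi:\cW_0\to\Perf(Y,\cB)$ are equivalences.
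\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:window} to the two decompositions of Lemma~\ref{lem:two}. The image of $\Psi$ generates, because $X$ is affine over $\PP(\cE)$. The image of $\Phi$ generates by \eqref{eq:period}.

For $\Psi$, use the objects $R\tw i$ with $i\geq0$. They lie in ${}^\perp\cK_{<0}$. By \eqref{eq:Q}, they generate $\cC$ together with the $\kappa\tw j$. For $N\in\cW_a$, the fibre of $N_i\to q_*(\Psi N)(i)$ is the weight $i$ part of the local cohomology of $N$ along $\cE$. In a local basis of $\cE$, this is
\[
 \op{colim}_t\sHom\big(R\otimes_P^{\mathbf L}P/(x_1^t,\dots,x_n^t)\tw i,N\big).
\]
The first argument is a finite extension of modules $Q\tw j$ with $j\geq i$. It therefore lies in $\cK_{\geq0}$, and the fibre vanishes.

For $\Phi$, use the objects $\kappa\tw i$ with $i<-a$. They lie in ${}^\perp\cR_{\geq0}$ by Lemma~\ref{lem:homs}. By \eqref{eq:Q}, they generate $\cC$ together with the $R\tw j$. We must show that
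\[
 (FN)_j\to\pi_*(\Phi N)_j
\]
is an isomorphism for $N\in\cW_0$ and $j>a$. Its fibre is the weight $j$ part of the local cohomology of $FN$ along $\cU$. In a local basis of $\cU$, this is the colimit of the cochain Koszul complexes of $u_1^t,\dots,u_c^t$. Each of these is a finite extension of shifts of modules $\overline M(e)$ with $e\geq cd$, where $\overline M=FN\otimes^{\mathbf L}_{\Sym\cU}\cO_S$. By Proposition~\ref{prop:K} and \eqref{eq:Q}, the complex $\overline M_s$ is built from $N_{l-s}$ with $0\leq l\leq n$. So it vanishes for $s>n$. Hence the local cohomology vanishes in weights $j>n-cd=a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orlov}]
If $a\geq0$, the objects $R\tw j$ with $0\leq j<a$ lie in $\cW_a$, and their left orthogonal there is $\cW_0$. Thus
\[
 \cW_a=\langle R\tw{a-1},\dots,R,\cW_0\rangle .
\]
Apply Proposition~\ref{prop:equiv}, mutate $\cW_0$ to the left, and twist by $\cO_X(a)$. This gives (i). If $a\leq0$, the objects $\kappa\tw i$ with $0\leq i<-a$ lie in $\cW_0$. By \eqref{eq:beta}, their right orthogonal there is $\cW_a$. Thus $\cW_0=\langle\cW_a,\kappa,\dots,\kappa\tw{-a-1}\rangle$, which gives (ii). The statement for $\Dqc$ follows by Ind-completion.

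Let $S$ be noetherian. Call an object $N$ of either category $\Dqc$ coherent if $\sHom(M,N)$ lies in $\Db(\op{coh}S)$ for every perfect $M$. Beilinson's resolutions of the diagonals of $\PP(\cE)$ and $Y$, together with \eqref{eq:period}, show that the coherent objects form $\Db(\op{coh}X)$ and $\Db(Y,\cB)$ respectively.

Both decompositions have the form $\langle\cC',M_1,\dots,M_r\rangle$ in a proper category. An object of $\op{Ind}\cC'$ is right orthogonal to the $M_i$, so its coherence can be tested on $\cC'$. The projection to $\op{Ind}\cC'$ is formed from cones of maps $\sHom(M_i,N)\otimes M_i\to N$, and properness shows that these cones preserve coherence. Hence the decompositions restrict to coherent objects.
\end{proof}

\begin{remark}
For $d=2$, the algebra $\cB^+$ maps to the graded Clifford algebra of $w$ by killing the generators $\Gamma^j\cV$ with $j\geq2$. Reduction modulo $\cU$ shows that this map is a quasi-isomorphism. We thus recover the decompositions of \cite{Kuz08,ABB14}.
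\end{remark}

\section{Passing to an \texorpdfstring{$A_\infty$}{A-infinity}-structure}

From now on $d\geq3$. We normalize signs so that, for a degree one element $x$ of a dg-algebra, $\sum_r\mu^r(x,\dots,x)=\partial x+x^2$. We give $\cV$ degree $1$ and weight $1$.

\begin{definition}\label{def:cliff}
A \newterm{Clifford structure} for $w$ is a $\Sym\cU$-linear $A_\infty$-structure on
\[
 \cA^+=\Lambda\cV\otimes\Sym\cU
\]
such that $\mu^2$ is the exterior product and $\mu^d:\cV^{\otimes d}\to\cU$ restricts to $w$ on $\Gamma^d\cV$. We write $\cA=\pi^*\Lambda\cV\otimes\bigoplus_{m\in\Z}\cO_Y(m)u^m$ for the induced sheaf of $A_\infty$-algebras on $Y$.
\end{definition}

The two gradings force $\mu^r$ to vanish unless $r=2+m(d-2)$ with $m\geq0$. In that case it is a map
\[
 \mu_{(m)}:(\Lambda\cV)^{\otimes r}\to\Lambda\cV\otimes S^m\cU
\]
which lowers the exterior degree by $md$. In particular, $\cA$ is minimal and $\mu^r=0$ for $2<r<d$. So Definition~\ref{def:cliff} records the properties in \cite[Theorem 5.1(ii)]{BDFIK14}. Since $\pi_*\cO_Y(m)=S^m\cU$ for $m\geq0$, Clifford structures for $w$ correspond bijectively to Clifford structures for the induced family of hypersurfaces over $Y$.

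\begin{proposition}\label{prop:zigzag}
A Clifford structure determines a sheaf of dg-algebras $\cD^+$ and $\Sym\cU$-linear quasi-isomorphisms
\[
 \cA^+\xrightarrow{\ f\ }\cD^+\xleftarrow{\ g\ }\cB^+ ,
\]
where $f$ is a strictly unital $A_\infty$-morphism and $g$ is a dg-algebra map. They are natural in the Clifford structure, and induce quasi-isomorphisms $\cA\to\cD\leftarrow\cB$ on $Y$.
\end{proposition}

\begin{proof}
Let $\cD^+$ be the enveloping dg-algebra of $\cA^+$, that is, the cobar construction of its curved bar construction \cite{Pos11}. As a $\Sym\cU$-algebra it is free on symbols $[a_1|\cdots|a_r]$, with $r\geq1$, which are multilinear in $a_i\in\Lambda^{>0}\cV$. Its differential is defined by requiring that $f_r(a_1,\dots,a_r)=[a_1|\cdots|a_r]$ extend to a strictly unital $A_\infty$-morphism.

Let $v\in\cE\otimes\cV\subset P\otimes\cA^+$ be the canonical element. For degree reasons, only $\mu^2$ and $\mu^d$ can be nonzero on tensor powers of $\cV$. Hence $\sum_r\mu^r(v,\dots,v)=w$. It follows that $\theta'=\sum_rf_r(v,\dots,v)$ satisfies $\partial\theta'+\theta'^2=w$. By \eqref{eq:MC}, there is a dg-algebra map $g$ with $g(\theta)=\theta'$.

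Modulo $\cU$, the map $f$ is the usual quasi-isomorphism from $\Lambda\cV$ to its bar--cobar resolution. Modulo $\cU$, the map $g$ is a quasi-isomorphism by Koszul duality. The $\cU$-adic filtrations are finite in each weight, so $f$ and $g$ are quasi-isomorphisms. This property is preserved by inverting a section of $\cU$.
\end{proof}

\subsection{The derived category of a sheaf of \texorpdfstring{$A_\infty$}{A-infinity}-algebras}

In this subsection $(S,\cO)$ is any ringed space and $\cA$ is any sheaf of graded $A_\infty$ $\cO$-algebras. Let $\op D_\infty(\cA)$ be the homotopy category of strictly unital right $A_\infty$-modules, with strictly unital morphisms and homotopies, localized at quasi-isomorphisms.

\begin{theorem}\label{thm:conj}
An $A_\infty$-quasi-isomorphism $f:\cA\to\cA'$ induces an equivalence $\op D_\infty(\cA')\simeq\op D_\infty(\cA)$. It commutes with the action of $\Perf S$, preserves underlying complexes up to quasi-isomorphism, and sends $\cA'$ to $\cA$. If $\cA$ is a dg-algebra, then $\op D_\infty(\cA)$ is its usual derived category. In particular, Conjecture~5.1.2 of \cite{BDFIK14} holds: quasi-isomorphic sheaves of graded dg- and $A_\infty$-algebras have $\Perf S$-linearly equivalent perfect derived categories.
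\end{theorem}

\begin{proof}
Tensor products in this proof are underived. We use that restriction along a quasi-isomorphism of sheaves of dg-algebras is an equivalence of derived categories \cite[Differential Graded Sheaves, Equivalences of derived categories]{Stacks}.

We first ignore units. Let $T=\bigoplus_{r\geq0}\cA[1]^{\otimes r}$ be the unreduced bar construction, and let $\widehat\cA$ be its cobar construction, an augmented dg-algebra. An $A_\infty$-module over $\cA$ is the same as a dg-module over $\widehat\cA$. Moreover, $A_\infty$-morphisms $M\to N$ are the same as dg-module maps $LM\to N$, where $LM=M\otimes T\otimes\widehat\cA$ is the twisted tensor product. This identification respects homotopies.

Filter $LM$ by the number $r$ of letters from $\cA$. A word is specified by its letters and the subset of those which begin a cobar factor. So, up to shift, the $r$th graded piece is
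\[
 M\otimes\cA^{\otimes r}\otimes_\Z I^{\otimes r},\qquad I=(\Z\xrightarrow{1}\Z).
\]
It is contractible for $r\geq1$, whether or not $\cA$ is flat. Thus $M\to LM$ is a quasi-isomorphism, and so is the counit $LM\to M$. Hence the derived category of all $A_\infty$-modules is $\op D(\widehat\cA)$.

The same filtration on the augmentation ideal of $\widehat\cA$ has pieces $\cA^{\otimes r}\otimes I^{\otimes(r-1)}$. So this ideal is quasi-isomorphic to $\cA$. Therefore $f$ induces a quasi-isomorphism $\widehat\cA\to\widehat{\cA'}$, and restriction along $f$ is an equivalence. It matches the subcategories of \newterm{cohomologically unital} modules, those on whose cohomology sheaves the unit acts as the identity. If $\cA$ is a dg-algebra, then $\widehat\cA\to\cO\oplus\cA\cong\cO\times\cA$ is a quasi-isomorphism, and this subcategory is $\op D(\cA)$.

It remains to compare cohomologically unital and strictly unital modules. Let $\Sigma M=M\otimes T\otimes\cA$ be the bar construction of $M\otimes_\cA\cA$. The algebra acts through operations involving the last tensor factor, so $\Sigma M$ is strictly unital. Morphisms and homotopies of modules induce strict ones after applying $\Sigma$. Feeding all entries to the structure maps of $M$ defines an $A_\infty$-morphism $\epsilon:\Sigma M\to M$. Given $g:M\to M'$, feeding all entries to $g$ defines a homotopy between $g\epsilon$ and $\epsilon\Sigma(g)$. When $M$, $M'$ and $g$ are strictly unital, so are $\epsilon$ and this homotopy. It therefore suffices to show that $\epsilon$ is a quasi-isomorphism when $M$ is cohomologically unital.

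The cone of the linear term of $\epsilon$ is the bar complex $Z=M\otimes T$. Let $s$ append the letter $1$ to a word, with the usual sign. The chain map $\partial s+s\partial$ preserves the subcomplex $M\subset Z$ and acts on it by $\mu^2(-,1)$. By strict unitality of $\cA$, it induces the identity on $Z/M$. So it is both a quasi-isomorphism and null-homotopic, and $Z$ is acyclic.

Finally, restriction commutes with tensoring by K-flat complexes of $\cO$-modules, and the components of $f$ define a quasi-isomorphism of modules $\cA\to f^*\cA'$. This proves the remaining assertions.
\end{proof}

Return to the setting of Section~\ref{sec:gen}. Define $\Dqc(Y,\cA)$, $\Perf(Y,\cA)$ and $\Db(Y,\cA)$ inside $\op D_\infty(\cA)$ as we did for dg-algebras.

\begin{corollary}\label{cor:A}
For any Clifford structure, Theorem~\ref{thm:orlov} holds with $\cA$ in place of $\cB$.
\end{corollary}

\begin{proof}
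Combine Proposition~\ref{prop:zigzag} and Theorem~\ref{thm:conj}.
\end{proof}

\section{Existence of minimal models}

Fix $d\geq3$ and $n\geq2$. We call a prime \newterm{good} if it satisfies \eqref{eq:good}, and \newterm{bad} otherwise. A \newterm{minimal model} of $\cB$ is an $A_\infty$-structure on its cohomology sheaf which has $\mu^1=0$, is linear over $\bigoplus_m\cO_Y(m)u^m$, and locally admits a linear $A_\infty$-morphism to $\cB$ inducing the identity on cohomology.

\begin{theorem}\label{thm:threshold}
Minimal models of $\cB$ are the same as Clifford structures for $w$. Moreover:
\begin{enumerate}
\item[(i)] If all bad primes are invertible on $S$, then every $w$ has a Clifford structure. The same holds, with no condition on primes, if $S$ is affine or if $\cE$ is a direct sum of line bundles.
\item[(ii)] Let $k$ be a field whose characteristic is a bad prime. Take $S=\PP^n_k$, the tautological rank $n$ quotient $\cE$ of $\cO_S^{n+1}$, the bundle $\cU=(S^d\cE)^*$, and the canonical section $w$. Then $\cB$ has no minimal model.
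\end{enumerate}
\end{theorem}

In (ii), $Y$ parametrizes the degree $d$ hypersurfaces in the hyperplanes of a projective $n$-space, and $\cB$ is the algebra of the universal family. This family is flat over $Y$, and its total space is a projective bundle over $\PP(\cE)$. So its base and total space are smooth and projective.

\subsection{The bar complex of an exterior algebra}

Let $C_N(\cE)$ be the weight $N$ part of the dual of the reduced bar construction of $\Lambda\cV$. It is the sum of the bundles
\[
 \Lambda^{i_1}\cE\otimes\dots\otimes\Lambda^{i_r}\cE,\qquad i_1+\dots+i_r=N,\quad i_1,\dots,i_r\geq1,
\]
placed in degree $r-N$. The differential applies the coproduct to one factor. By Koszul duality, $C_N(\cE)$ is a left resolution of $S^N\cE$. We write $C_N$ for $C_N(E)$, where $E$ is the standard representation of $G=\op{GL}_n$.

A \newterm{retract} of a complex will mean a retract in the homotopy category. We use the following observation. Suppose that $0\to Z'\to Z\to Z''\to0$ is termwise split, and that $Z'$ and $Z''$ are retracts of $W'$ and $W''$. Then $Z$ is a retract of a complex with terms $W'^e\oplus W''^e$, namely the cone of the composite $W''[-1]\to Z''[-1]\to Z'\to W'$.

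\begin{lemma}\label{lem:rec}
Over $\Z_{(p)}$, the following hold $G$-equivariantly.
\begin{enumerate}
\item[(i)] For $N\geq1$, the complex $C_N$ is an iterated termwise split extension of the complexes $\Lambda^iE\otimes C_{N-i}[i-1]$ with $1\leq i\leq\min(n,N)$.
\item[(ii)] For $0\leq j<p$, the complex $C_{rp+j}$ is a retract of $S^jE\otimes C_{rp}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), filter by $i_1$. For (ii), note that $S^jE$ is a summand of $E^{\otimes j}$, so both complexes have terms in $\cT$. They resolve $S^{rp+j}E$ and $S^jE\otimes S^{rp}E$ respectively. Comultiplication followed by multiplication acts on the first module by $\binom{rp+j}{j}\equiv1\pmod p$. Hence it is a summand of the second, and Theorem~\ref{thm:ext} applies.
\end{proof}

\begin{lemma}\label{lem:split}
Over $\Z_{(p)}$, put $\ell=(n-1)\lfloor N/p\rfloor$. For every $G$-module $M$, we have
\[
 H^e\Hom_G(M,C_N)=0\qquad\text{whenever }e<0\text{ and }e\leq1-\ell .
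\]
\end{lemma}

\begin{proof}
We first show, by induction on $N$, that $C_N$ is a retract of a complex concentrated in degrees at least $-\ell$. This is clear for $N=0$, and Lemma~\ref{lem:rec}(ii) reduces it to $N=rp$ with $r\geq1$. By induction, the $i$th piece in Lemma~\ref{lem:rec}(i) is a retract of a complex in degrees at least $-(n-1)(r-1)-(i-1)$. This number is at least $-(n-1)r$, as required.

It follows that there is an equivariant homotopy $h$ with $\partial h+h\partial=1$ in degrees below $-\ell$. Let $e$ be as in the statement. Then $\partial=\partial h\partial$ on $C_N^{e-2}$, so $\partial h$ retracts $C_N^{e-1}$ onto its submodule of boundaries. The complex is exact in degrees $e-1$ and $e$. Hence the surjection from $C_N^{e-1}$ onto the cycles of degree $e$ has an equivariant section, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:free}
Let $k$ have characteristic $p$, and let $n\leq p$. Then $C_{rp}(J_n)$ is a retract of a bounded complex of $kH$-modules whose terms in degrees larger than $-r(n-1)$ are free.
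\end{lemma}

\begin{proof}
This is clear for $r=0$. For $r\geq1$, restrict Lemma~\ref{lem:rec} to $H$. It shows that $C_{rp}(J_n)$ is an iterated termwise split extension of retracts of
\[
 \Lambda^iJ_n\otimes S^{p-i}J_n\otimes C_{(r-1)p}(J_n)[i-1],\qquad1\leq i\leq n .
\]
For $i<n$, the module $S^{p-i}J_n$ is free by Lemma~\ref{lem:AF}, so every term of this complex is free. For $i=n$, apply the inductive hypothesis and shift by $n-1$.
\end{proof}

\subsection{Good primes}

The next lemma holds over $S$. It also holds $G$-equivariantly over a ring, if global sections are replaced by invariants.

\begin{lemma}\label{lem:obs}
Suppose that $w$ lifts to a global section of $\cE^{\otimes d}\otimes\cU$, and that
\begin{equation}\label{eq:obs}
 H^{3-2m-i}\,\Gamma\big(S,C_{md+i}(\cE)\otimes\Lambda^i\cV\otimes S^m\cU\big)=0
\end{equation}
for all $m\geq2$ and $0\leq i\leq n$. Then $w$ has a Clifford structure.
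\end{lemma}

\begin{proof}
We construct $\mu_{(m)}$, for $m\geq1$, as a normalized Hochschild cochain of $\Lambda\cV$ with coefficients in $S^m\cU$. Normalization gives strict unitality. Write $\delta$ for the Hochschild differential and $\circ$ for the Gerstenhaber product. The $A_\infty$-relations are
\[
 \delta\mu_{(m)}=-\sum_{0<j<m}\mu_{(j)}\circ\mu_{(m-j)}\qquad(m\geq1).
\]
Contraction with a section of $\cE$ is a derivation of $\Lambda\cV$, hence a normalized cocycle. Cup products of $d$ contractions give a natural map from $\cE^{\otimes d}$ to cocycles. Applying it to the lift of $w$, with a suitable sign, defines $\mu_{(1)}$ with the required restriction to $\Gamma^d\cV$.

Let $m\geq2$, and suppose that the relations hold below order $m$. As usual, the right-hand side is then a cocycle. It has arity $3+m(d-2)$ and lowers exterior degree by $md$. Filter the cochains which lower exterior degree by $md$ by the exterior degree $i$ of their output. This filtration is finite and termwise split. Up to shift, its graded pieces are the complexes $C_{md+i}(\cE)\otimes\Lambda^i\cV\otimes S^m\cU$. In the $i$th piece, our arity corresponds to degree
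\[
 3+m(d-2)-(md+i)=3-2m-i .
\]
By \eqref{eq:obs}, the cocycle is the coboundary of a global cochain, which we take for $\mu_{(m)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(i)]
The degrees in \eqref{eq:obs} are negative. So if $S$ is affine, both hypotheses of Lemma~\ref{lem:obs} follow from exactness of global sections. The resolution $C_N(\Z^n)\to S^N\Z^n$ is a homotopy equivalence of $\Z^n$-graded complexes of abelian groups. Hence the hypotheses also hold when $\cE$ is a sum of line bundles.

Now work over the ring obtained from $\Z$ by inverting the bad primes. It is enough to construct a $G$-equivariant Clifford structure for $E$, the module $U=(S^dE)^*$, and the canonical $w$. Indeed, we can then twist it by the frame bundle of $\cE$, and extend scalars along the map $(S^d\cE)^*\to\cU$ defined by $w$.

Since $d!$ is invertible, symmetrization gives an invariant lift of $w$. The group in \eqref{eq:obs} is
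\[
 H^{3-2m-i}\Hom_G(M,C_{md+i}),\qquad M=\Lambda^iE\otimes\Gamma^m(S^dE).
\]
We may check its vanishing after localizing at a good prime $p$.

If $m<p$, then $\Gamma^m(S^dE)$ is a summand of $E^{\otimes md}$, so $M\in\cT$. By Theorem~\ref{thm:ext}, the group is an Ext group of negative degree from $M$ to $S^{md+i}E$. So it vanishes.

If $m\geq p$, we use \eqref{eq:good}, which also implies $n-1\leq p$. It gives
\[
 \ell=(n-1)\Big\lfloor\frac{md+i}{p}\Big\rfloor\leq\frac{2m(p-1)}p+i\leq2m-2+i .
\]
Hence $3-2m-i\leq1-\ell$, and the group vanishes by Lemma~\ref{lem:split}.
\end{proof}

\begin{lemma}\label{lem:min}
The cohomology of $\cB$ is $\pi^*\Lambda\cV\otimes\bigoplus_m\cO_Y(m)u^m$, and the minimal models of $\cB$ are exactly the Clifford structures.
\end{lemma}

\begin{proof}
Replacing $S$ by $Y$, we may assume that $c=1$. Clifford structures exist on affine open sets, so Proposition~\ref{prop:zigzag} computes the cohomology locally. The resulting identifications glue, since they are $\Sym\cU$-linear and on $\Lambda\cV$ are inverse to reduction modulo $\cU$. On a small affine open set the cohomology is free over $\cO[u^{\pm1}]$. There, $A_\infty$-morphisms out of a minimal structure on it lift, up to homotopy, along quasi-isomorphisms. Thus Proposition~\ref{prop:zigzag} shows that a Clifford structure is a minimal model. It also shows that any minimal model $\mu$ locally admits a morphism $h$ to a Clifford structure $\mu'$, with $h_1=\op{id}$.

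The product $\mu^2$ is the exterior product, and the gradings show that $\mu$ involves no negative powers of $u$. For $r\geq2$, the map $h_r$ vanishes on $\cV^{\otimes r}$, since the target is zero in degree $1$ and weight $r$. So on $\cV^{\otimes d}$ the operations $\mu^d$ and $\mu'^d$ differ only by terms in which $\mu^2$ is applied to two adjacent inputs. These terms vanish on $\Gamma^d\cV$. Hence $\mu^d$ restricts to $w$.
\end{proof}

\subsection{Bad primes}

The obstruction is contained in the following proposition.

\begin{proposition}\label{prop:cyclic}
Let $k$ have characteristic $p$, and suppose that $n\leq p$ and $d(n-1)>2(p-1)$. Let $E=J_n$, let $H$ permute a basis $u_1,\dots,u_p$ of $U$ cyclically, and put
\[
 w=\sum_{i=1}^px_i^d\otimes u_i\in(S^dE\otimes U)^H .
\]
Then $w$ has no $H$-equivariant Clifford structure.
\end{proposition}

\begin{proof}
Suppose that $\cA^+$ is one. Regard it as an augmented $A_\infty$-algebra over $k$. Let $\Xi$ be the dual of the weight $pd$ part of its reduced bar construction. This is a bounded complex of finite-dimensional $kH$-modules.

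By Proposition~\ref{prop:zigzag}, the bar constructions of $\cA^+$ and $\cB^+$ are equivariantly quasi-isomorphic. By Proposition~\ref{prop:K}, the graded dual of $K$ is an equivariant semi-free resolution of $k$ over $\cB^+$. It identifies $k\otimes^{\mathbf L}_{\cB^+}k$ with the graded dual of $R$. Therefore
\begin{equation}\label{eq:XiR}
 \Xi\cong R_{pd}\qquad\text{in }\Db(kH).
\end{equation}
We will show that $R_{pd}$ is perfect and that $\Xi$ is not.

Let $\eta_1,\dots,\eta_p$ be the basis of $U^*$ dual to the $u_i$. Then
\[
 R_{pd}=\bigoplus_{I\subset\{1,\dots,p\}}S^{d(p-|I|)}E\cdot\eta_I .
\]
The elements $\eta_I\prod_{i\notin I}x_i^d$ span an $H$-stable subcomplex. It is the Koszul complex of the sequence $(1,\dots,1)$, so it is acyclic. Consider the quotient. Its part with $|I|=p$ is zero. Its parts with $0<|I|<p$ are free, because $H$ permutes these subsets freely. Its part with $I=\varnothing$ is $S^{pd}E/k\nu^d$, which is free by Lemma~\ref{lem:AF}. Hence $R_{pd}$ is perfect.

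The one-letter word $[u_1\cdots u_p]$ is an invariant cycle of degree $2p-1$ in the bar construction. Evaluation on it gives an exact sequence
\begin{equation}\label{eq:ses}
 0\to\Xi'\to\Xi\to k[2p-1]\to0 .
\end{equation}
Decomposing words according to the monomials in the $u_i$ in each letter shows that this sequence is termwise split over $H$. The bar differential never lowers the total degree in the $u_i$. So the functionals supported on words without any $u_i$ form a subcomplex $C_{pd}(E)\subset\Xi'$, which is again termwise split.

We claim that $\Xi'/C_{pd}(E)$ has free terms. Decompose it by multidegree in the $u_i$. The total degree lies between $1$ and $p$, so $H$ permutes the multidegrees freely, except for $(1,\dots,1)$. In that multidegree the weight leaves no room for exterior factors. The remaining words are thus $[u_{I_1}|\cdots|u_{I_r}]$, indexed by ordered partitions of $\{1,\dots,p\}$ into $r\geq2$ blocks. The group permutes these freely, which proves the claim.

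Since $d(n-1)>2p-2$, Lemma~\ref{lem:free} now shows that $\Xi'$ is a retract of a bounded complex $W$ whose terms in degrees at least $-(2p-2)$ are free. Consider the connecting map $k[2p-2]\to\Xi'$ of \eqref{eq:ses}, which is a chain map. Its composite with $\Xi'\to W$ factors through the subcomplex of $W$ in degrees at least $-(2p-2)$, and this subcomplex is perfect. So the connecting map vanishes in $\Db(kH)/\Perf(kH)$. In that category, $k[2p-1]$ is therefore a direct summand of $\Xi$. The trivial module is not perfect, so neither is $\Xi$. This contradicts \eqref{eq:XiR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(ii)]
Suppose that $\cB$ has a minimal model. By Lemma~\ref{lem:min}, there is a Clifford structure on $S=\PP^n_k$. The frame bundle of $\cE$ is the space of surjections $k^{n+1}\to E$, and its complement in $\Hom(k^{n+1},E)$ has codimension two. Each $\mu_{(m)}$ is an equivariant morphism from the frame bundle to a representation of $G$. It therefore extends to $\Hom(k^{n+1},E)$, and the defining identities persist. Evaluating at the origin gives a $G$-equivariant Clifford structure for the canonical section of $S^dE\otimes(S^dE)^*$.

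Put $n'=\min(n,p)$, and write $E=E'\oplus E''$ with $\dim E'=n'$. Extend scalars along $(S^dE)^*\to(S^dE')^*$, and take invariants under the scalar subgroup $\mathbb G_m\subset\op{GL}(E'')$. This gives a $\op{GL}(E')$-equivariant Clifford structure in rank $n'$. Identify $E'$ with $J_{n'}$, restrict to $H$, and extend scalars along the map defined by $\sum x_i^d\otimes u_i$. Proposition~\ref{prop:cyclic} then forces $d(n'-1)\leq2(p-1)$. Since $d\geq3$, we have $n'<p$. Thus $n'=n$, and
\[
 d(n-1)\leq2(p-1).
\]

It remains to exclude $p\leq d\leq2p-2$. The transpose of $\mu^d$ is an equivariant section $s:S^dE\to E^{\otimes d}$ of the multiplication map. Let $x,y$ be two standard basis vectors of $E$. Comparing torus weights gives $s(x^d)=x^{\otimes d}$. By equivariance, $s((x+ty)^d)=(x+ty)^{\otimes d}$ as polynomials in $t$. The coefficient of $t^{p-1}$ on the right is nonzero. On the left it is a multiple of $\binom d{p-1}$, which vanishes modulo $p$ for $p\leq d\leq2p-2$. Hence $p>d$, and $p$ is good.
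\end{proof}

\section{Homological projective duality for Veronese embeddings}

Let $\cE$ have rank $n$ on $S$, and let $d\geq2$. Take $\cU=(S^d\cE)^*$ and the canonical section $w$. Then $Y$ is the projective bundle dual to the target of the Veronese embedding $\PP(\cE)\to\PP(S^d\cE)$. The universal hyperplane section $\mathcal X\subset\PP(\cE)\times_SY$ is the universal hypersurface of degree $d$.

For $d\leq n$, divide the sequence $\cO,\cO(1),\dots,\cO(n-1)$ into consecutive blocks of length $d$, the last of which may be shorter. This is a Lefschetz decomposition of $\Perf\PP(\cE)$ with respect to $\cO(d)$. Its homological projective dual, in the sense of \cite{Kuz07,Per19}, is the $Y$-linear category
\[
 \langle\cO_{\mathcal X}(d),\dots,\cO_{\mathcal X}(n-1)\rangle^\perp\subset\Perf\mathcal X,
\]
where each object stands for a copy of $\Perf Y$. The following theorem strengthens \cite[Theorems 6.3 and 6.4]{BDFIK14}, which rest on the weak duality of \cite{BDFIK13}.

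\begin{theorem}\label{thm:hpd}
Let $S$ be any quasi-compact separated scheme.
\begin{enumerate}
\item[(i)] For $d\leq n$, the homological projective dual of the Veronese embedding is $Y$-linearly equivalent to $\Perf(Y,\cB)$.
\item[(ii)] For every $d\geq2$, let $\mathcal L\subset S^d\cE$ be a subbundle of rank $c\geq1$. Let $X_{\mathcal L}\subset\PP(\cE)$ be its derived base locus, and let $Y_{\mathcal L}=\PP(\mathcal L^*)\subset Y$. Then $\Perf X_{\mathcal L}$ and $\Perf(Y_{\mathcal L},\cB|_{Y_{\mathcal L}})$ differ by $|n-cd|$ copies of $\Perf S$, as in Theorem~\ref{thm:orlov}. The same holds for $\Dqc$, and for $\Db$ if $S$ is noetherian.
\item[(iii)] Let $d\geq3$ and $n\geq2$. Suppose that $S$ is affine, or that $\cE$ is a sum of line bundles, or that all bad primes are invertible on $S$. Then $\cB$ can be replaced in (i) and (ii) by a sheaf of minimal $A_\infty$-algebras
\[
 \cA=\pi^*\Lambda^\bullet\cE^*\otimes\bigoplus_{m\in\Z}\cO_Y(m)u^m .
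\]
This applies in particular to $\PP^{n-1}_\Z$. In every bad characteristic, there is a relative Veronese embedding over $\PP^n$ for which $\cB$ has no minimal model.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), apply Theorem~\ref{thm:orlov}(i) to the hypersurface fibration $\mathcal X\to Y$, and twist by $\cO_{\mathcal X}(d-1)$. For (ii), apply Theorem~\ref{thm:orlov} over $S$ with $\cU=\mathcal L^*$. The resulting algebra is $\cB|_{Y_{\mathcal L}}$, because the construction commutes with base change. Clifford structures also restrict to $Y_{\mathcal L}$, so (iii) follows from Corollary~\ref{cor:A} and Theorem~\ref{thm:threshold}.
\end{proof}

\begin{thebibliography}{BDFIK14}

\bibitem[AF78]{AF78}
G. Almkvist, R. Fossum. \emph{Decomposition of exterior and symmetric powers of indecomposable $\Z/p\Z$-modules in characteristic $p$ and relations to invariants}. Lecture Notes in Math. 641, Springer, 1978, 1--111.

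\bibitem[ABB14]{ABB14}
A. Auel, M. Bernardara, M. Bolognesi. \emph{Fibrations in complete intersections of quadrics, Clifford algebras, derived categories, and rationality problems}. J. Math. Pures Appl. 102 (2014), 249--291.

\bibitem[BDFIK13]{BDFIK13}
M. Ballard, D. Deliu, D. Favero, M. U. Isik, L. Katzarkov. \emph{Homological projective duality via variation of geometric invariant theory quotients}. arXiv:1306.3957.

\bibitem[BDFIK14]{BDFIK14}
M. Ballard, D. Deliu, D. Favero, M. U. Isik, L. Katzarkov. \emph{On the derived categories of degree $d$ hypersurface fibrations}. arXiv:1409.5568; Math. Ann. 371 (2018), 337--370.

\bibitem[Bar05]{Bar05}
V. Baranovsky. \emph{BGG correspondence for projective complete intersections}. Int. Math. Res. Not. 2005, no. 45, 2759--2774.

\bibitem[BrS23]{BrS23}
M. K. Brown, P. Sridhar. \emph{Orlov's theorem for dg-algebras}. arXiv:2312.17422.

\bibitem[BuS15]{BuS15}
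J. Burke, G. Stevenson. \emph{The derived category of a graded Gorenstein ring}. arXiv:1507.00830.

\bibitem[COS24]{COS24}
A. Canonaco, M. Ornaghi, P. Stellari. \emph{Localizations of the categories of $A_\infty$ categories and internal Homs over a ring}. arXiv:2404.06610.

\bibitem[Dyc11]{Dyc11}
T. Dyckerhoff. \emph{Compact generators in categories of matrix factorizations}. Duke Math. J. 159 (2011), 223--274.

\bibitem[Efi12]{Efi12}
A. Efimov. \emph{Homological mirror symmetry for curves of higher genus}. Adv. Math. 230 (2012), 493--530.

\bibitem[Eti16]{Eti16}
P. Etingof. \emph{Koszul duality and the PBW theorem in symmetric tensor categories in positive characteristic}. arXiv:1603.08133.

\bibitem[Hir16]{Hir16}
Y. Hirano. \emph{Derived Kn\"orrer periodicity and Orlov's theorem for gauged Landau--Ginzburg models}. arXiv:1602.04769.

\bibitem[Jan03]{Jan03}
J. C. Jantzen. \emph{Representations of algebraic groups}. Second edition. Amer. Math. Soc., 2003.

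\bibitem[Kuz07]{Kuz07}
A. Kuznetsov. \emph{Homological projective duality}. Publ. Math. Inst. Hautes \'Etudes Sci. 105 (2007), 157--220.

\bibitem[Kuz08]{Kuz08}
A. Kuznetsov. \emph{Derived categories of quadric fibrations and intersections of quadrics}. Adv. Math. 218 (2008), 1340--1369.

\bibitem[LH03]{LH03}
K. Lef\`evre-Hasegawa. \emph{Sur les $A_\infty$-cat\'egories}. Thesis, Universit\'e Paris 7, 2003.

\bibitem[Orl09]{Orl09}
D. Orlov. \emph{Derived categories of coherent sheaves and triangulated categories of singularities}. Progr. Math. 270, Birkh\"auser, 2009, 503--531.

\bibitem[Par03]{Par03}
A. Parker. \emph{On the good filtration dimension of Weyl modules for a linear algebraic group}. J. Reine Angew. Math. 562 (2003), 5--21.

\bibitem[Per19]{Per19}
A. Perry. \emph{Noncommutative homological projective duality}. Adv. Math. 350 (2019), 877--972.

\bibitem[Pos11]{Pos11}
L. Positselski. \emph{Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence}. Mem. Amer. Math. Soc. 212 (2011), no. 996.

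\bibitem[RVdB14]{RVdB14}
A. Rizzardo, M. Van den Bergh. \emph{Scalar extensions of derived categories and non-Fourier--Mukai functors}. arXiv:1402.4506.

\bibitem[Sei11]{Sei11}
P. Seidel. \emph{Homological mirror symmetry for the genus two curve}. J. Algebraic Geom. 20 (2011), 727--769.

\bibitem[Smi19]{Smi19}
J. Smith. \emph{Superfiltered $A_\infty$-deformations of the exterior algebra, and local mirror symmetry}. arXiv:1910.01096.

\bibitem[Stacks]{Stacks}
The Stacks Project Authors. \emph{The Stacks Project}. \url{https://stacks.math.columbia.edu}.

\bibitem[Tu14]{Tu14}
J. Tu. \emph{Matrix factorizations via Koszul duality}. Compos. Math. 150 (2014), 1549--1578.

\end{thebibliography}
\end{document}
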